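\documentclass[12pt, a4paper, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{_{\rm loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[equation]{Definition}

\title[A short proof of the Harnack inequality]{A short proof of the
Harnack inequality for parabolic minimizers in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Harnack inequality of Marola and Masson
for parabolic minimizers in geodesic spaces with a doubling measure and
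a Poincar\'e inequality. The proof is a single Moser iteration in which
the exponents run from zero to infinity. It needs no lemma of
John--Nirenberg or Bombieri--Giusti type, no weighted Poincar\'e
inequality, and no expansion of positivity.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the variational counterpart, in a metric measure
space, of the doubly nonlinear equation
\begin{equation}\label{equation}
\partial_t(|u|^{p-2}u)=\operatorname{div}(|\nabla u|^{p-2}\nabla u),
\qquad 1<p<\infty .
\end{equation}
Harnack's inequality for positive solutions of equations with this
structure is due to Moser~\cite{Mo64} for $p=2$ and to
Trudinger~\cite{Tr} in general. Kinnunen and Kuusi~\cite{KiKu} treated
doubling measures on $\R^n$ that support a Poincar\'e inequality. Marola
and Masson~\cite{MaMa} proved the inequality for parabolic minimizers in
geodesic metric spaces, thereby extending to every $p$ one half of the
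theorem of Grigor'yan~\cite{Gr} and Saloff-Coste~\cite{SC}. We give a
new proof of their result, Theorem~\ref{thm:Harnack} below, with the
same hypotheses, the same cylinders and the same dependence of the
constant.

The earlier proofs follow two schemes. The papers \cite{KiKu,MaMa} use
that of Moser~\cite{Mo71}. Three iterations handle the negative, the
small positive and the large positive powers of $u$. A weighted
Poincar\'e inequality and a differential inequality give weak type
estimates for $\log u$. The lemma of Bombieri and Giusti~\cite{BoGi},
whose proof is a further iteration, then joins the pieces. Niebel and
Zacher~\cite{NiZa} have another proof of the weak type estimates for
linear equations in $\R^n$, and they also conclude with that lemma.

The second scheme combines De Giorgi's iteration with expansion of
positivity and the selection of a suitable point and scale; see
Gianazza--Vespri~\cite{GiVe} and, for metric spaces and $p=2$,
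\cite{KMMP}. Elenius and Kinnunen~\cite{ElKi} recently carried it out in
metric spaces for all $p$. They also admit solutions which are merely
nonnegative and prove a converse. We do not address these two
extensions.

Our proof rests on one observation. Let $w$ be a multiple of $u$ or of
$1/u$, and suppose that $w\le1$ on a fixed portion of every time slice.
Then one step of Moser's iteration, applied to $(w^{s/p}-1)_+$ instead
of $w^{s/p}$, gives
\begin{equation}\label{idea}
\int_{U'}w^{\gamma s}\,d\nu\le
C+C s^{p-1}\left(\frac{1+s}{\Delta^p}\int_U w^s\,d\nu\right)^{\gamma}.
\end{equation}
Here $\gamma>1$, and $\Delta$ is the gap between the cylinders
$U'\subset U$. Because of the factor $s^{p-1}$, a bound for $\int w^s$
reproduces itself without loss as long as $s$ is small. As $s\to0$ such
a bound is trivial, since $w^s\to1$. The iteration can therefore be
started at $s=0$, and no pieces remain to be joined. The normalization
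of $w$ comes from the same energy estimate as \eqref{idea} and does not
involve the Poincar\'e inequality.

The tools are classical. The iteration step, and the device of placing
the critical exponent between two terms of a geometric sequence, are
Moser's. The energy estimate uses the differentiation along paths
employed in \cite{MaMa}, and a time mollification as in
\cite{MaMa,MaSi}. Lemma~\ref{lem:measure} is a version of the
propagation of measure in time familiar from De Giorgi's
method~\cite{DiB}. Iterating down to the exponent zero is how Aida and
Stroock~\cite{AiSt} derive exponential integrability of Lipschitz
functions from a Poincar\'e inequality. What we believe to be new is the
use of \eqref{idea} to pass from $s=0$ to $s=\infty$ in a proof of
Harnack's inequality. From the literature we take only the general facts
about Newtonian spaces listed in Section~\ref{sect:mms}.

\section{Preliminaries}

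Here we fix the setting and prove two lemmas in which minimizers play no
role. Background on Newtonian spaces can be found in \cite{BjBj}.

\subsection{Metric measure spaces}\label{sect:mms}

Throughout, $1<p<\infty$, and $(X,d)$ is a complete geodesic space with
a Borel measure $\mu$ such that
$0<\mu(2B)\le C_\mu\,\mu(B)<\infty$ for all open balls $B$. Closed balls
are then compact, and with $q_\mu=\log_2C_\mu$ we have
\begin{equation}\label{doubling}
\mu(B(x,R))\le C_\mu(R/r)^{q_\mu}\mu(B(x,r)),\qquad 0<r\le R .
\end{equation}
The Newtonian space $N^{1,p}(X)$ consists of the functions $f\in L^p(X)$
that have an upper gradient in $L^p(X)$. It is normed by
$(\|f\|_p^p+\|g_f\|_p^p)^{1/p}$, where $g_f$ is the minimal $p$-weak
upper gradient. We assume a weak $(1,p)$-Poincar\'e inequality with
constants $C_p$ and $\Lambda\ge1$, which we use in the form
\begin{equation}\label{PI}
\fint_B|f-f_B|\,d\mu\le
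C_p\,r\left(\fint_{\Lambda B}g_f^p\,d\mu\right)^{1/p}
\end{equation}
for balls $B$ of radius $r$ and $f\in N^{1,p}(X)$. Here
$f_B=\fint_Bf\,d\mu$ is the mean value.

Under these assumptions compactly supported Lipschitz functions are
dense in $N^{1,p}(X)$, see \cite{Sh,BjBj}, and $N^{1,p}(X)$ is
separable, see \cite{AHM}. Minimal upper gradients are local and
subadditive, and $g_{f_+}\le g_f$. We also have the chain rule
\begin{equation}\label{chain}
g_{G(f_1,\dots,f_n)}\le\sum_{i=1}^n|\partial_iG(f_1,\dots,f_n)|\,g_{f_i}
\end{equation}
for bounded Newtonian functions $f_i$ and $G$ of class $C^1$ near the
closure of their range. It is the ordinary chain rule along $p$-almost
every path; see \cite[Theorem~1.56 and Lemma~2.14]{BjBj}.

\subsection{Parabolic setting}\label{sect:parabolic}

Let $\nu=\mu\otimes\mathcal L^1$. For an open set $\Omega$ and an
interval $I$, the space $L^p(I;N^{1,p}(\Omega))$ consists of the
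measurable functions $u$ on $\Omega\times I$ with
$\int_I\|u(\cdot,t)\|_{N^{1,p}(\Omega)}^p\,dt<\infty$. Upper gradients
are taken at fixed time, and local spaces are defined as usual.

Write $V=L^p(\R;N^{1,p}(X))$. Since $N^{1,p}(X)$ is separable and embeds
in $L^p(X)$, Pettis's theorem shows that $V$ is the usual Bochner space.
Hence compactly supported Lipschitz functions are dense in $V$.
Moreover, if $f_h$ denotes the convolution of $f$ in time with an even
standard mollifier of width $h$, then $\|f_h\|_V\le\|f\|_V$ and
$f_h\to f$ in $V$ as $h\to0$.

Given $(x_0,t_0)\in X\times\R$, $r,T>0$ and $0<\delta<1$, put
\begin{align*}
Q_r&=B(x_0,r)\times(t_0-Tr^p,\,t_0+Tr^p),\\
\delta Q^+&=B(x_0,\delta r)\times
 \bigl(t_0+T(\tfrac{1-\delta}2)^pr^p,\,t_0+T(\tfrac{1+\delta}2)^pr^p\bigr),\\
\delta Q^-&=B(x_0,\delta r)\times
 \bigl(t_0-T(\tfrac{1+\delta}2)^pr^p,\,t_0-T(\tfrac{1-\delta}2)^pr^p\bigr).
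\end{align*}

\begin{deff}
Let $Q=\Omega\times I$. A \emph{parabolic minimizer} in $Q$ is a
function $u\in L^p\loc(I;N^{1,p}\loc(\Omega))$ such that
\begin{equation}\label{minimizer}
p\int_Q|u|^{p-2}u\,\partial_t\psi\,d\nu\le
\int_Q\bigl(g_{u+\psi}^p-g_u^p\bigr)\,d\nu
\end{equation}
for all $\psi$ in $\Lip_0(Q)$, the class of Lipschitz functions with
compact support in $Q$.
\end{deff}

Both integrands vanish outside $\supp\psi$, so this is the inequality
used in \cite{MaMa}. Our aim is to bound $\esssup_{\delta Q^-}u$ by a
multiple of $\essinf_{\delta Q^+}u$.

Replacing $d$, $t$ and $\mu$ by $d/r$, $(t-t_0)/r^p$ and
$\mu/\mu(B(x_0,r))$ affects neither \eqref{minimizer} nor the constants
$C_\mu,C_p,\Lambda$. We therefore assume from now on that
\begin{equation}\label{normal}
r=1,\qquad t_0=0,\qquad \mu(B(x_0,1))=1 .
\end{equation}
For $0<\rho<1/2$ we shall use the cylinders
\[
U^\pm(\rho)=\{(x,t):\ d(x,x_0)<1-\rho,\ \ \rho T<\pm t<(1-\rho)T\}.
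\]
They are relatively compact in $Q_1$, shrink as $\rho$ grows, and have
measure at most $T$.

\subsection{A Sobolev--Poincar\'e inequality}

Fix $\kappa=\kappa(C_\mu,p)\in(p,\infty)$ such that
$q_\mu(1/p-1/\kappa)<1$, and set
\[
\gamma=2-p/\kappa>1 .
\]
The following inequality is a standard consequence of the work of
Haj\l asz and Koskela~\cite{HaKo}. As the best $\kappa$ is not needed,
their chaining argument becomes short, and we include it. Geodesics are
used nowhere else.

\begin{lemma}\label{lem:Sobolev}
Let $B=B(x_0,R)$ and $c>0$. If $f\in N^{1,p}(X)$ vanishes on a subset of
$B$ of measure at least $c\mu(B)$, then
\[
\left(\fint_B|f|^\kappa\,d\mu\right)^{1/\kappa}\le
CR\left(\fint_Bg_f^p\,d\mu\right)^{1/p},
\]
where $C=C(C_\mu,C_p,\Lambda,p,c)$.
\end{lemma}

\begin{proof}
All norms are taken on $B$ with respect to $\mu/\mu(B)$. Let
$B_0=B(x_0,R/\Lambda)$. The hypothesis gives
$c^{1/\kappa}|f_{B_0}|\le\|f-f_{B_0}\|_\kappa$, so it suffices to prove
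$\|f-f_{B_0}\|_\kappa\le CR\|g_f\|_p$ for all $f\in N^{1,p}(X)$. By
density we may take $f$ Lipschitz.

Let $\tau=1-1/(2\Lambda)$ and $x\in B$. On a geodesic from $x_0$ to $x$
choose $x_i$ with $d(x_i,x)=\tau^id(x_0,x)$, and put
$B_i=B(x_i,\tau^iR/\Lambda)$. Then $\Lambda B_i\subset B$ and
$\Lambda B_i\subset B(x,2\tau^iR)\subset3\Lambda B_i$, while
$B_i\cap B_{i+1}$ contains $B(x_{i+1},\tau^iR/(2\Lambda))$. Doubling and
\eqref{PI} give
\[
|f(x)-f_{B_0}|\le\sum_{i\ge0}|f_{B_{i+1}}-f_{B_i}|
\le CR\sum_{i\ge0}\tau^iM_i(x),
\]
where $M_i(x)^p$ is the mean of $g_f^p\mathbf 1_B$ over $B(x,2\tau^iR)$.
Fubini's theorem and doubling yield $\|M_i\|_p\le C\|g_f\|_p$, and
\eqref{doubling} yields
$\|M_i\|_\infty\le C\tau^{-iq_\mu/p}\|g_f\|_p$. Hence
$\|M_i\|_\kappa\le C\tau^{-iq_\mu(1/p-1/\kappa)}\|g_f\|_p$, and the
series converges in $L^\kappa$ by the choice of $\kappa$.
\end{proof}

\subsection{A lemma on two-sided sequences}

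The next lemma contains the only iteration of the paper.

\begin{lemma}\label{lem:sequence}
Let $K\ge1$, and let $\omega_j\ge0$, $j\in\Z$, satisfy
\[
\lim_{j\to-\infty}\omega_j=0,\qquad
\sum_{j\ge0}\gamma^{-j}\log(K+\omega_j)<\infty .
\]
Suppose that $a_j\ge0$, $\limsup_{j\to-\infty}a_j\le K$, and
\[
a_{j+1}\le K+\omega_ja_j^\gamma\qquad\text{for all }j\in\Z .
\]
Then $\limsup_{j\to\infty}a_j^{1/\gamma^j}\le C$, where $C$ depends only
on $\gamma$, $K$ and $(\omega_j)$.
\end{lemma}

\begin{proof}
Choose $J$, independently of $(a_j)$, so that
$\omega_j(2K)^\gamma\le K$ for all $j<J$. For these $j$, the bound
$a_j\le2K$ implies $a_{j+1}\le2K$. The bound holds for some $j<J$, and
so $a_J\le2K$. The numbers $\ell_j=\gamma^{-j}\log\max\{1,a_j\}$ satisfy
\[
\ell_{j+1}\le\ell_j+\gamma^{-j-1}\log(K+\omega_j),
\]
and it remains to sum over $j\ge J$.
\end{proof}

\section{A reverse H\"older inequality for parabolic minimizers}

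In this section and the next, $u>0$ is a parabolic minimizer in $Q_1$
such that $u$ and $1/u$ are locally bounded. We write $v=\log u$, so
that $g_u=ug_v$. We prove one energy estimate for functions of $v$, and
then deduce \eqref{idea} from it.

Since $u$ need not have a time derivative, we first justify the
integration by parts in time.

\begin{lemma}\label{lem:time}
Let $\Phi\in C^\infty(0,\infty)$, $\eta\in\Lip_0(Q_1)$ and
$\psi=\Phi'(u^{p-1})\eta$. Then
\[
p\int_{Q_1}\Phi(u^{p-1})\,\partial_t\eta\,d\nu\le
\int_{Q_1}\bigl(g_{u+\psi}^p-g_u^p\bigr)\,d\nu .
\]
\end{lemma}

\begin{proof}
Any $\chi\in V$ supported in $\supp\eta$ is the limit in $V$ of
Lipschitz functions $\chi^k$ supported in a fixed compact subset of
$Q_1$. For fixed small $h$ we have $(\chi^k)_h\to\chi_h$ in $V$ and
$\partial_t(\chi^k)_h\to\partial_t\chi_h$ in $L^p(\nu)$. Thus $\chi_h$
is admissible in \eqref{minimizer}.

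Take $z\in V$ equal to $u^{p-1}$ near $\supp\eta$, and test with
$\psi^h=(\Phi'(z_h)\eta)_h$. Near $\supp\eta$, the values of $z$ and
$z_h$ stay in a fixed compact subset of $(0,\infty)$. As the mollifier
is even,
\[
\int z\,\partial_t\psi^h\,d\nu
=-\int(\partial_tz_h)\,\Phi'(z_h)\,\eta\,d\nu
=\int\Phi(z_h)\,\partial_t\eta\,d\nu,
\]
and this tends to $\int\Phi(z)\,\partial_t\eta\,d\nu$ as $h\to0$. By
\eqref{chain}, applied to the pair $z$, $z_h-z$,
\[
g_{\Phi'(z_h)-\Phi'(z)}\le
|\Phi''(z_h)|\,g_{z_h-z}+|\Phi''(z_h)-\Phi''(z)|\,g_z .
\]
Near $\supp\eta$ both terms tend to zero in $L^p(\nu)$, the second by
dominated convergence. Hence $\Phi'(z_h)\eta\to\psi$ in $V$. It follows
that $\psi^h\to\psi$ in $V$, so the right-hand side of \eqref{minimizer}
converges as well.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $b>0$ and $\sigma\in\{-1,1\}$, and let $F\in C^\infty(\R)$ satisfy
\[
F'>0,\qquad \sigma\Bigl(F'-\frac{F''}{p-1}\Bigr)\ge bF' .
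\]
If $\phi=\phi(x)\ge0$ is Lipschitz with compact support in $B(x_0,1)$,
then
\[
\sigma\frac{d}{dt}\int F(v)\phi^p\,d\mu\ge
\int F'(v)\Bigl(\frac b2\,g_v^p\phi^p-Cg_\phi^p\Bigr)\,d\mu
\]
in the sense of distributions on $(-T,T)$, where $C=C(p,b)$.
\end{lemma}

\begin{proof}
Define $\Phi(y)=F(\frac{\log y}{p-1})$ and $H(y)=\Phi'(y^{p-1})$. Then
$\Phi(u^{p-1})=F(v)$,
\[
H(u)=\frac{F'(v)}{(p-1)u^{p-1}},\qquad
H'(u)=-\frac1{u^p}\Bigl(F'(v)-\frac{F''(v)}{p-1}\Bigr).
\]
Let $0\le\xi\in C_0^\infty(-T,T)$, and apply Lemma~\ref{lem:time} with
$\eta=\lambda\sigma\xi\phi^p$, so that $\psi=H(u)\eta$. For small
$\lambda>0$ we have $1+H'(u)\eta\ge0$, and then \eqref{chain} gives
\[
g_{u+\psi}\le g_u+\lambda\xi Z,\qquad
Z=\sigma H'(u)\phi^pg_u+pH(u)\phi^{p-1}g_\phi .
\]
Dividing by $p\lambda$ and letting $\lambda\to0$, we obtain
\[
\sigma\int F(v)\phi^p\xi'\,d\nu\le\int\xi Zg_u^{p-1}\,d\nu .
\]
The claim follows, since $g_u=ug_v$ and Young's inequality give
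\begin{align*}
Zg_u^{p-1}&\le
F'(v)\Bigl(-b\,g_v^p\phi^p+\frac p{p-1}(g_v\phi)^{p-1}g_\phi\Bigr)\\
&\le F'(v)\Bigl(-\frac b2\,g_v^p\phi^p+Cg_\phi^p\Bigr).\qedhere
\end{align*}
\end{proof}

A differential inequality of this kind may be integrated between any two
times outside a null set. We now choose $F$ to be an exponential. It is
essential that the constant below does not depend on $s$.

\begin{lemma}\label{lem:RH}
Let $w=ku$ or $w=k/u$ with a constant $k>0$, let $U$ stand for $U^+$ or
$U^-$, and let $0<\rho<\rho'<1/2$. Suppose that
\begin{equation}\label{slices}
\mu\bigl(\{x\in B(x_0,1/2):\ w(x,t)\le1\}\bigr)\ge c>0
\end{equation}
for almost every $t$ in the time interval of $U(\rho)$. If $s>0$ and
$|1-s/(p-1)|\ge b>0$, then
\[
\int_{U(\rho')}w^{\gamma s}\,d\nu\le C+Cs^{p-1}D^\gamma,\qquad
D=\frac{1+s}{(\rho'-\rho)^p}\int_{U(\rho)}w^s\,d\nu ,
\]
where $C=C(C_\mu,C_p,\Lambda,p,T,b,c)$.
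\end{lemma}

\begin{proof}
Write $U(\rho)=B\times I$ and $U(\rho')=B'\times I'$. Take cutoff
functions $\phi\in\Lip_0(B)$ and $\zeta\in C_0^\infty(I)$ with values in
$[0,1]$, equal to one on $B'$ and $I'$ respectively, such that $g_\phi$
and $T|\zeta'|$ are at most $2/(\rho'-\rho)$.

We have $w^s=k^se^{\pm sv}$. The function $F(y)=\pm k^se^{\pm sy}$
satisfies $F'(v)=sw^s$ and $F''=\pm sF'$, so Lemma~\ref{lem:energy}
applies to it. Thus, for some fixed $\sigma'\in\{-1,1\}$, the function
$Y(t)=\zeta(t)\int w^s\phi^p\,d\mu$ satisfies
\[
\sigma'Y'\ge\frac{bs}2\,\zeta\int w^sg_v^p\phi^p\,d\mu
-\int w^s\bigl(Cs\zeta g_\phi^p+|\zeta'|\phi^p\bigr)\,d\mu .
\]
The last integral contributes at most $CD$ when integrated over $I$, and
$Y$ vanishes near both ends of $I$. Integrate first over all of $I$, and
then over the part of $I$ after $t$ if $\sigma'=1$, or before $t$ if
$\sigma'=-1$. This gives
\[
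s\int_{U(\rho')}w^sg_v^p\,d\nu\le CD,\qquad
\esssup_{t\in I'}\int_{B'}w^s\,d\mu\le CD .
\]

Let $f=(w^{s/p}-1)_+$. Then $f^p\le w^s$ and $g_f^p\le s^pw^sg_v^p$. For
almost every $t\in I'$, the function $f(\cdot,t)$ agrees on $B'$ with
$\phi f(\cdot,t)\in N^{1,p}(X)$, and it vanishes on the set in
\eqref{slices}. Since $C_\mu^{-1}\le\mu(B')\le1$, H\"older's inequality
and Lemma~\ref{lem:Sobolev} yield
\begin{align*}
\int_{U(\rho')}f^{p\gamma}\,d\nu
&\le\int_{I'}\left(\int_{B'}f^p\,d\mu\right)^{\gamma-1}
\left(\int_{B'}f^\kappa\,d\mu\right)^{p/\kappa}dt\\
&\le CD^{\gamma-1}\int_{U(\rho')}g_f^p\,d\nu\le Cs^{p-1}D^\gamma .
\end{align*}
Finally, $w^{\gamma s}\le2^{p\gamma}(1+f^{p\gamma})$ and
$\nu(U(\rho'))\le T$.
\end{proof}

\section{A measure estimate for parabolic minimizers}

To use Lemma~\ref{lem:RH} we need \eqref{slices} for a multiple of $u$
in the past and for a matching multiple of $1/u$ in the future. Both
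follow from Lemma~\ref{lem:energy} with a bounded $F$, after the
gradient term has been discarded.

\begin{lemma}\label{lem:measure}
There are positive constants $L=L(C_\mu,p,T)$ and $c=c(C_\mu,p)$ with
the following property. For every $0<\eps<1$ there is $\beta\in\R$ such
that
\begin{align*}
\mu\bigl(\{x\in B(x_0,1/2):\ v(x,t)\le\beta+L\}\bigr)&\ge c
&&\text{for a.e. }t\in(-T,-\eps T),\\
\mu\bigl(\{x\in B(x_0,1/2):\ v(x,t)\ge\beta-L\}\bigr)&\ge c
&&\text{for a.e. }t\in(\eps T,T).
\end{align*}
\end{lemma}

\begin{proof}
Let $\phi(x)=(1-2d(x,x_0))_+$ and $N=\int\phi^p\,d\mu$. Then
$g_\phi\le2$ and $N\ge2^{-p}\mu(B(x_0,1/4))\ge2^{-p}C_\mu^{-2}$. Set
\[
F(y)=\tanh\frac{y-\beta}L,\qquad
A(t)=\frac1N\int F(v(x,t))\phi(x)^p\,d\mu .
\]
We have $0<F'\le1/L$ and $|F''|\le2F'/L$. For $L\ge4/(p-1)$,
Lemma~\ref{lem:energy} applies with $\sigma=1$ and $b=1/2$, and it gives
$A'\ge-C(C_\mu,p)/L$. Fix $L$ so large that $A'\ge-1/(4T)$. Then,
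whatever $\beta$ is,
\begin{equation}\label{monotone}
A(t_1)\le A(t_2)+\tfrac12\qquad\text{for a.e. }-T<t_1<t_2<T .
\end{equation}
The mean of $A$ over $(-\eps T,\eps T)$ is continuous in $\beta$ and
tends to $\mp1$ as $\beta\to\pm\infty$. Choose $\beta$ so that it is
zero. Averaging \eqref{monotone} over this interval, in $t_2$ or in
$t_1$, we find that $A\le1/2$ a.e.\ in $(-T,-\eps T)$ and $A\ge-1/2$
a.e.\ in $(\eps T,T)$.

In the first case, the positive function $1+F(v)$ has mean at most $3/2$
with respect to the probability measure $N^{-1}\phi^p\,d\mu$. Where
$v>\beta+L$ it exceeds $1+\tanh1>7/4$. By Chebyshev's inequality the set
$\{v\le\beta+L\}$ has probability at least $1/7$, so its intersection
with $B(x_0,1/2)$ has $\mu$-measure at least $N/7$. In the second case
the same argument applies to $1-F(v)$.
\end{proof}

\section{Harnack's inequality for parabolic minimizers}

It remains to insert the reverse H\"older inequality into
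Lemma~\ref{lem:sequence}. The exponents will tend to zero geometrically,
whereas the gaps between the cylinders will do so only polynomially.

\begin{theorem}[Marola--Masson]\label{thm:Harnack}
Let $1<p<\infty$, and let $X$ be a complete geodesic space whose measure
is doubling with constant $C_\mu$ and supports a weak $(1,p)$-Poincar\'e
inequality with constants $C_p$ and $\Lambda$. If $u>0$ is a parabolic
minimizer in $Q_r$ such that $u$ and $1/u$ are locally bounded, then for
every $0<\delta<1$
\[
\esssup_{\delta Q^-}u\le C\essinf_{\delta Q^+}u,
\]
where $C=C(C_\mu,C_p,\Lambda,p,\delta,T)$.
\end{theorem}

\begin{proof}
Assume \eqref{normal}, and define $\eps$ by
$3\eps=(\frac{1-\delta}2)^p$. Since $3\eps<\frac{1-\delta}2$, we have
$\delta Q^\pm\subset U^\pm(3\eps)$. With $\beta$ and $L$ from
Lemma~\ref{lem:measure}, consider either of the pairs
\[
(w,U)=(e^{-\beta-L}u,\;U^-),\qquad (w,U)=(e^{\beta-L}/u,\;U^+).
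\]
By that lemma, \eqref{slices} holds for almost every $t$ in the time
interval of $U(\eps)$. For $j\in\Z$ put
\[
s_j=(p-1)\gamma^{j+1/2},\qquad
\rho_j=\eps\Bigl(2+\frac j{1+|j|}\Bigr),\qquad
a_j=\int_{U(\rho_j)}w^{s_j}\,d\nu .
\]
Then $\eps<\rho_j<3\eps$, $\rho_{j+1}-\rho_j\ge\eps(2+|j|)^{-2}$, and
$|1-s_j/(p-1)|\ge1-\gamma^{-1/2}$. Lemma~\ref{lem:RH} therefore gives
\[
a_{j+1}\le K+\omega_ja_j^\gamma,\qquad
\omega_j=Ks_j^{p-1}\bigl(\eps^{-p}(1+s_j)(2+|j|)^{2p}\bigr)^\gamma,
\]
where $K=K(C_\mu,C_p,\Lambda,p,T)$ may be taken at least $\max\{1,T\}$.

Since $p>1$, we have $\omega_j\to0$ as $j\to-\infty$, and $\omega_j$
grows at most exponentially as $j\to\infty$. The function $w$ is bounded
on $U(\eps)$, say by $M$, so $a_j\le TM^{s_j}\to T$ as $j\to-\infty$.
Thus Lemma~\ref{lem:sequence} applies, and
\[
\esssup_{U(3\eps)}w\le\limsup_{j\to\infty}a_j^{1/s_j}\le C_0,
\]
where $C_0=C_0(C_\mu,C_p,\Lambda,p,\delta,T)$ does not depend on $M$.
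Using this for both pairs, we conclude that
\[
\esssup_{\delta Q^-}u\le C_0e^{\beta+L}
\le C_0^2e^{2L}\essinf_{\delta Q^+}u .\qedhere
\]
\end{proof}

\end{document}
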